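\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{The Approximability of the Best Nash Equilibrium in Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the cost of the best Nash equilibrium of an atomic congestion game can be approximated in polynomial time. For every class $\cL$ of nondecreasing latency functions we define a constant $\rho(\cL)$ by an explicit linear program. The cost of the best pure or mixed equilibrium can be approximated within $\rho(\cL)$, and every smaller factor is NP-hard. For quadratic latencies this threshold lies between $5.448$ and $5.45$. It is strictly above the threshold $5$ for the social optimum and well below the price of anarchy $115/12$.

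For polynomial latencies of any fixed degree, we also find an \emph{exact} correlated equilibrium whose cost is within $\rho(\cL)+\epsilon$ of the best one. The algorithm runs the ellipsoid method with a new oracle for a mixed-sign objective. The lower bound couples many copies of a game along a line, so that every equilibrium must come close to minimizing the potential.
\end{abstract}

\section{Introduction}

A congestion game usually has many equilibria, and their costs can be far apart. With polynomial latencies of degree $d$, the worst equilibrium can cost $d^{\Theta(d)}$ times the optimum~\cite{Aland}, while the best costs at most $d+1$ times the optimum~\cite{CG}. A planner who can recommend behavior, but cannot impose it or charge tolls, would like to know what the best equilibrium costs and to find one that is nearly as good.

The worst equilibrium is well understood, and so is the approximability of the social optimum~\cite{MS,PG}. Much less is known about approximating the best equilibrium. Papadimitriou and Roughgarden~\cite{PR} showed that a correlated equilibrium can be found in polynomial time, but that finding an optimal one is NP-hard. As Barman and Ligett~\cite{BL} point out, this leaves approximation open. They prove that in general succinct games one cannot even beat the worst equilibrium. Congestion games turn out to behave differently. \emph{Our main result is the exact approximation threshold $\rho(\cL)$ for the best Nash equilibrium, for every class $\cL$ of nondecreasing latencies. Specifically:
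\begin{itemize}
\item the cost of the best pure or mixed Nash equilibrium can be approximated within $\rho(\cL)$ in polynomial time (Theorem~\ref{thm:value});
\item approximating it within any constant smaller than $\rho(\cL)$ is NP-hard (Theorem~\ref{thm:hard});
\item for polynomial latencies of fixed degree, cost within $\rho(\cL)+\epsilon$ is attained in polynomial time by an approximate pure equilibrium, and also by an exact correlated equilibrium (Theorems~\ref{thm:pure} and~\ref{thm:ce}).
\end{itemize}}
To our knowledge, the best earlier guarantee for an efficiently computable exact equilibrium was the price of anarchy. We improve it from $9.58\ldots$ to $5.45+\epsilon$ for $d=2$, and by a factor $e^{(1-o(1))d}$ for large $d$.

\subsection{Overview of Techniques}

Our upper bounds compare a profile with a solution $x$ of a linear relaxation. Let each player independently abandon her strategy with probability $t$ and draw a new one from $x$. A resource with load $n$ in the profile and load $o$ in the relaxation then has load no worse than $\Bin(n,1-t)+\Poi(ot)$. The constant $\rho(\cL)$ is the worst ratio possible when no value of $t$ lowers Rosenthal's potential. To get an exact correlated equilibrium, we must separate over constraints that add the social cost to a weighted sum of regrets, whose terms have both signs. We treat the weights as the rates of a Markov chain. The weighted regret is then the rate at which the potential falls, and bisection finds a time at which it has nearly stopped falling.

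The lower bound starts from a game in which each player either picks a label in a Label Cover instance or takes a costly fallback strategy. If the instance is satisfiable, the good labeling is a cheap equilibrium. Otherwise the fallback profile essentially minimizes the potential. This is not enough, since other local minima may be cheap. We therefore place copies of the game along a line, mix nearby copies, and force the first few copies to fall back. Each player can imitate her predecessor on the line. Summing these deviations shows that every equilibrium is close to the fallback profile almost everywhere.

\subsection{Related Work}

Aland et al.~\cite{Aland} determined the price of anarchy for polynomial latencies, and Roughgarden~\cite{Rough} showed that such bounds extend to coarse correlated equilibria. The price of stability was determined in~\cite{CK,Cara,CG}. Those papers combine the equilibrium inequality with a comparison of potentials, which correspond to the two ends of our range of $t$. Finding a pure equilibrium is PLS-complete~\cite{FPT}, so we do not ask an algorithm to output an exact one.

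The closest work concerns optimization without equilibrium constraints. Makarychev and Sviridenko~\cite{MS} approximate the social optimum using load distributions and a comparison with Poisson variables, both of which we use. Paccagnan and Gairing~\cite{PG} determine the threshold for the optimum, which is the Bell number $B_{d+1}$ for degree $d$, and attain it by adding taxes. Our base game extends their use of Feige's partition systems~\cite{Feige}. Bil\`o et al.~\cite{Bilo} obtain tight approximations for the minimum potential. This estimates the cost of the best equilibrium with an extra factor $d+1$, which gives $8.5$ for $d=2$.

Our use of the ellipsoid method follows~\cite{PR} and its exact version by Jiang and Leyton-Brown~\cite{JLB}. Their oracle uses stationary distributions of Markov chains, an idea that goes back to Hart and Schmeidler~\cite{HS}, and gives no control of the cost. The mixed-sign oracle problem for optimal equilibria appears in~\cite{JLB2,BL}. Coupling copies along a line and shifting the profile is borrowed from the analysis of spatially coupled codes~\cite{KRU,Yedla}.

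\subsection{Conclusions and Future Work}

The threshold for Nash equilibria is now known for every class of nondecreasing latencies, and it can be strictly larger than the threshold for the optimum. Our lower bound uses the independence of the players' randomization, so we do not prove that $\rho(\cL)$ is also optimal for correlated equilibria. It would be interesting to know whether correlation helps for some class, and whether the lower bound holds when strategies are paths in a network.

\section{Preliminaries}

\paragraph{Games.} Each of $N$ players has an explicit list of strategies, which are nonempty sets of resources. Resource $e$ has a nondecreasing latency $\ell_e:\{1,2,\dots\}\to\mathbb{Q}_{>0}$. Its \emph{potential users} are the players with a strategy containing $e$. If there are $k_e$ of them, the input lists $\ell_e(1),\dots,\ell_e(k_e+1)$. In a profile $s$, let $n_e(s)$ be the number of users of $e$. Player $i$ pays $c_i(s)=\sum_{e\in s_i}\ell_e(n_e(s))$. The social cost and the potential are
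\[
C(s)=\sum_e C_{\ell_e}(n_e(s)),\qquad \Phi(s)=\sum_e\Phi_{\ell_e}(n_e(s)),
\]
where $C_\ell(n)=n\ell(n)$ and $\Phi_\ell(n)=\ell(1)+\dots+\ell(n)$, both zero at $n=0$. Note that $\Phi_\ell$ is convex and $\Phi\le C$.

In an \emph{$\cL$-game}, each latency is a positive rational multiple of a function in $\cL$. Sums of such functions are modeled by parallel resources. Thus polynomial latencies of degree $d\ge1$ with nonnegative coefficients correspond to $\cL_d=\{1,x,\dots,x^d\}$.

\paragraph{Equilibria.} In a \emph{mixed profile} $y$ the players randomize independently. We extend functions of profiles to mixed profiles by taking expectations. For $C$, $\Phi$ and $c_i$ these can be computed exactly in polynomial time. So conditional expectations round $y$ to a pure profile without increasing any one given linear combination of them.

A unilateral move changes $\Phi$ by the change in the mover's cost~\cite{Ros}. Hence a minimizer of $\Phi$ is a pure Nash equilibrium, and for mixed profiles $y,y',y''$,
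\begin{equation}\label{eq:grad}
\langle\nabla\Phi(y),y'-y''\rangle=\sum_i\sum_a\big(y'_i(a)-y''_i(a)\big)\,c_i(a,y_{-i}).
\end{equation}

\begin{definition}
A mixed profile $y$ is an \emph{$\eta$-equilibrium} if $\sum_i\big(c_i(y)-\min_a c_i(a,y_{-i})\big)\le\eta\, C(y)$. Nash equilibria are the case $\eta=0$. A distribution over profiles is a \emph{correlated equilibrium} if $\E[\mathbf 1[s_i=a](c_i(s)-c_i(a',s_{-i}))]\le0$ for all $i,a,a'$. It is a \emph{coarse correlated equilibrium} if $\E[c_i(s)-c_i(a',s_{-i})]\le0$ for all $i,a'$.
\end{definition}

Every Nash or correlated equilibrium is a coarse correlated equilibrium.

\subsection{The Threshold}

A \emph{table} $\mu$ assigns nonnegative rational weights to finitely many triples $(\ell,n,o)$, where $\ell\in\cL$ and $n,o\ge0$ are integers. Define
\begin{gather*}
A=\sum\mu(\ell,n,o)\,C_\ell(n),\quad O=\sum\mu(\ell,n,o)\,C_\ell(o),\quad D=\sum\mu(\ell,n,o)\,n\,\ell(o+1),\\
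V(t)=\sum\mu(\ell,n,o)\,\E\,\Phi_\ell\big(\Bin(n,1-t)+\Poi(ot)\big)\qquad(0\le t\le1).
\end{gather*}
The two random variables are independent, and $V(t)$ may be infinite.

\begin{definition}\label{def:rho}
A table is \emph{admissible} if $O\le D$ and $V(t)\ge V(0)$ for all $t\in[0,1]$. The \emph{threshold} $\rho(\cL)$ is the supremum of $A/O$ over admissible tables with $O>0$. We write $\rho_d=\rho(\cL_d)$.
\end{definition}

After normalizing $O=1$, this is a linear program in $\mu$. If all functions in $\cL$ are constant, then $V(0)=A$ and $V(1)=O$, so $\rho(\cL)=1$.

\begin{observation}\label{obs:poly}
Let $B_{d+1}=\E\,\Poi(1)^{d+1}$. For a table over $\cL_d$, the function $V$ is a polynomial of degree at most $d+1$, and
\[
A\le(d+1)V(0),\qquad V(1)\le B_{d+1}O,\qquad V(t)\le2^d(A+B_{d+1}O).
\]
The table $\mu^\circ$ with weight $1$ on each of $(x,1,1)$, $(x,0,1)$ and $(1,1,0)$ has $V(t)=2+t$, $O=2$ and $D=3$.
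\end{observation}
\begin{proof}
For $\ell=x^k$, the function $\Phi_\ell(n)$ is a polynomial of degree $k+1$ that lies between $n^{k+1}/(k+1)$ and $n^{k+1}$. The $j$th moment of $\Bin(n,1-t)+\Poi(ot)$ has degree at most $j$ in $t$. The moment $\E\,\Poi(o)^{k+1}$ is a polynomial in $o$ of degree $k+1$ with nonnegative coefficients and no constant term. So it is at most $B_{k+1}o^{k+1}$ for integer $o$. The bounds follow, using $(a+b)^{k+1}\le2^k(a^{k+1}+b^{k+1})$ for the last. The triples of $\mu^\circ$ contribute $1+t-t^2/2$, $t+t^2/2$ and $1-t$ to $V$.
\end{proof}

\subsection{Label Cover}

An instance consists of a set $U$ of variables, a set of constraints, and alphabets $\Sigma,\Sigma'$. Each constraint $v$ has a set $\Gamma(v)\subseteq U$ of $h$ variables and a map $\pi_{uv}:\Sigma\to\Sigma'$ for each $u\in\Gamma(v)$. All variables lie in equally many constraints. Under a labeling $s:U\to\Sigma$, the \emph{symbol} of $u$ at $v$ is $\pi_{uv}(s_u)$.

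\begin{theorem}[\cite{Feige}; see \cite{DMMS,PG}]\label{thm:lc}
For every $h\ge2$ and $\delta>0$ there are constant-size alphabets for which it is NP-hard to distinguish the following cases.
\begin{itemize}
\item YES: some labeling makes all $h$ symbols equal at every constraint.
\item NO: under every labeling, at most a $\delta$ fraction of the constraints have two equal symbols.
\end{itemize}
\end{theorem}

By taking disjoint copies, we may assume that $|U|$ exceeds any given constant.

\section{Main Results}

Section~\ref{sec:alg} gives the algorithms and Section~\ref{sec:hard} gives the matching lower bound. Section~\ref{sec:num} evaluates the threshold for polynomial latencies.

\subsection{Computational Results}\label{sec:alg}

We begin with a linear relaxation of the best equilibrium.

\medskip\noindent\textbf{Variables:} a distribution $x_i$ over the strategies of each player $i$, a distribution $q_e$ on $\{0,\dots,k_e\}$ for each resource $e$, and a number $w_i$ for each player.

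\noindent\textbf{Constraints:}
\begin{enumerate}
\item $\E_{o\sim q_e}[o]=\sum_i x_{ie}$ for all $e$, where $x_{ie}=\sum_{a\ni e}x_i(a)$.
\item $w_i\le\sum_{e\in a}\E_{o\sim q_e}\ell_e(o+1)$ for each player $i$ and each of her strategies $a$.
\item $\sum_e\E_{o\sim q_e}C_{\ell_e}(o)\le\sum_iw_i$.
\end{enumerate}
\textbf{Minimizing:} $\sum_e\E_{o\sim q_e}C_{\ell_e}(o)$.

\medskip
Fix a rational optimal solution, and let $Z>0$ be its value. Any coarse correlated equilibrium yields a feasible solution, namely its marginals, load distributions and expected player costs. So $Z$ is at most the cost of every equilibrium.

Given a rational mixed profile $y$, we form a table $\mu_y$. For each resource, write $\ell_e=\alpha_e\ell$ with $\ell\in\cL$, and add weight $\alpha_e\Pr_{s\sim y}[n_e(s)=n]\,q_e(o)$ to each triple $(\ell,n,o)$.

\begin{lemma}\label{lem:table}
The table $\mu_y$ has $A=C(y)$, $O=Z\le D$, $V(0)=\Phi(y)$, and $V(t)\ge\Phi((1-t)y+tx)$ for all $t$.
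\end{lemma}
\begin{proof}
The equalities are immediate. Constraints 2 and 3 give
\[
D=\E_{s\sim y}\sum_i\sum_{e\in s_i}\E_{o\sim q_e}\ell_e(o+1)\ge\sum_iw_i\ge Z.
\]
To sample from $(1-t)y+tx$, draw $s\sim y$ and let each player redraw from $x_i$ with probability $t$. Given $s$, the load on $e$ is a sum of independent Bernoulli variables with means $(1-t)\mathbf 1[e\in s_i]+tx_{ie}$. Among integer variables with a given mean in $[0,1]$, the Bernoulli variable minimizes the expectation of every convex function. So we may replace the $i$th variable by $\Bin(\mathbf 1[e\in s_i],1-t)+\Poi(tx_{ie})$ without decreasing the expected potential. The load becomes $\Bin(n_e(s),1-t)+\Poi(t\sum_ix_{ie})$.

The expectation of a convex function of $k+\Poi(\lambda)$ is convex in $\lambda$, since its second derivative is an expected second difference. Constraint 1 and Jensen's inequality finish the proof.
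\end{proof}

\begin{theorem}\label{thm:value}
In every $\cL$-game, every coarse correlated equilibrium costs at least $Z$, and some pure Nash equilibrium costs at most $\rho(\cL)Z$. The number $Z$ is computable in polynomial time.
\end{theorem}
\begin{proof}
Let $s$ minimize $\Phi$. By Lemma~\ref{lem:table} the table $\mu_s$ is admissible, so $C(s)\le\rho(\cL)Z$.
\end{proof}

To find good equilibria we need a version of this argument that tolerates error. For the rest of this subsection, fix $d\ge1$, $\epsilon>0$ and a rational $\rho'\in(\rho_d,\rho_d+\epsilon]$, and consider $\cL_d$-games. Lemma~\ref{lem:table} at $t=1$ gives $\Phi(x)\le B_{d+1}Z$.

For an integer $m$, a \emph{mixing step} replaces $y$ by $(1-t)y+tx$ for some $t\in\{1/m,2/m,\dots,1\}$. It is \emph{useful} if it lowers $\Phi$ by more than $Z/m^2$.

\begin{lemma}\label{lem:robust}
There is a constant $m$ with the following property. If $y$ is rational, $\Phi(y)\le(B_{d+1}+1)Z$, and no mixing step is useful at $y$, then $C(y)\le\rho'Z$.
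\end{lemma}
\begin{proof}
Consider the table $\mu_y$. By Observation~\ref{obs:poly}, $V$ is a polynomial of degree at most $d+1$ that is bounded by $O_d(Z)$ on $[0,1]$. Its coefficients are therefore $O_d(Z)$, and $g(t)=(V(t)-V(0))/t$ is $O_d(Z)$-Lipschitz on $[0,1]$.

By Lemma~\ref{lem:table}, $g\ge-Z/m$ at the grid points. Hence $g\ge-\kappa Z/m$ on $[0,1]$, for an integer $\kappa$ depending only on $d$. So $\mu_y+(\kappa Z/m)\mu^\circ$ is admissible, which gives $C(y)\le\rho_d(1+2\kappa/m)Z$. Now take $m$ large.
\end{proof}

\begin{theorem}\label{thm:pure}
Given an $\cL_d$-game and $\eta\in(0,1)$, one can find a pure $\eta$-equilibrium of cost at most $(\rho_d+\epsilon)Z$ in time polynomial in the input size and $1/\eta$.
\end{theorem}
\begin{proof}
Round $x$ to a pure profile $s$ with $\Phi(s)\le\Phi(x)$. Apply the following two moves for as long as one is possible. If a player can gain more than $\eta C(s)/N$, let her move. If a mixing step is useful, take it and round again.

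A move of the first kind multiplies $\Phi$ by at most $1-\eta/N$, and $\Phi$ is always at least the smallest latency. There are at most $B_{d+1}m^2$ moves of the second kind. So the process stops in polynomial time, at an $\eta$-equilibrium to which Lemma~\ref{lem:robust} applies.
\end{proof}

For exact correlated equilibria, we need to remove regret to exponential precision without raising the potential. Given rates $\lambda_i(a,a')\ge0$, define
\[
R_\lambda(s)=\sum_i\sum_{a'}\lambda_i(s_i,a')\big(c_i(s)-c_i(a',s_{-i})\big).
\]

\begin{lemma}\label{lem:flow}
Given rational $y$, $\lambda$ and $\zeta\in(0,1)$, one can find a rational mixed profile $y'$ with $\Phi(y')\le\Phi(y)+\zeta$ and $R_\lambda(y')\le\zeta$. The running time is polynomial in the input size and $\log(1/\zeta)$.
\end{lemma}
\begin{proof}
Let each player independently follow the continuous-time Markov chain with rates $\lambda_i$, started from $y_i$. At time $T$ she has distribution $y_i(T)=y_ie^{TQ_i}$, where $Q_i$ is the generator. Put $f(T)=\Phi(y(T))$. The joint generator maps $\Phi$ to $-R_\lambda$, so $f'(T)=-R_\lambda(y(T))$. This generator multiplies sup norms by at most $2\|\lambda\|_1$. So we can compute an integer $J\ge1$ of polynomial length that bounds $|\Phi|$, $|R_\lambda|$ and $|f''|$.

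We can compute $y(T)$ to polynomially many bits for any $T$ of polynomial length. To do so, scale $TQ_i$ by a power of two to norm at most $1$, use the Taylor series, and square repeatedly. The exact matrices are stochastic, so each squaring at most triples the error.

Let $\theta=\zeta/4$ and $p(T)=f(T)-f(0)+\theta T$. Compute values $\tilde p$ within $\kappa=\theta^2/(4J)$ of $p$, with $\tilde p(0)=0$. We have $p((J+1)/\theta)\ge1$. Bisection therefore finds $T_0<T_1$ with
\[
\tilde p(T_0)\le0<\tilde p(T_1),\qquad \theta/(2J)<T_1-T_0\le\theta/J.
\]
Then $f(T_0)\le f(0)+\kappa$. Also $p(T_1)-p(T_0)\ge-2\kappa$, so $p'\ge-\theta$ somewhere on $[T_0,T_1]$. There $f'\ge-2\theta$, and the bound on $f''$ gives $f'(T_0)\ge-3\theta$.

Output a rational mixed profile whose joint distribution is within total variation distance $\theta/(2J)$ of $y(T_0)$. This changes $\Phi$ and $R_\lambda$ by at most $\theta$.
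\end{proof}

\begin{theorem}\label{thm:ce}
Given an $\cL_d$-game, one can find in polynomial time an exact correlated equilibrium with polynomial support and cost at most $(\rho_d+\epsilon)Z$.
\end{theorem}
\begin{proof}
Consider the polyhedron of pairs $(\lambda,\gamma)\ge0$ that satisfy
\begin{equation}\label{eq:dual}
R_\lambda(s)+\gamma\,(C(s)-\rho'Z)\ge1\qquad\text{for every pure profile }s.
\end{equation}
We show how to find a violated constraint for any $(\lambda,\gamma)\ge0$. Let $\zeta=\min\{1/2,Z/(2m^2)\}$ and start from $y=x$. Apply Lemma~\ref{lem:flow}. If a mixing step is now useful, take it and repeat, and otherwise stop.

Each repetition lowers $\Phi$ by at least $Z/(2m^2)$. So there are at most $2B_{d+1}m^2$ repetitions, and $\Phi\le B_{d+1}Z+\zeta$ throughout. The final $y$ has $R_\lambda(y)\le1/2$, and $C(y)\le\rho'Z$ by Lemma~\ref{lem:robust}. Rounding $y$ gives a pure profile at which the left side of~\eqref{eq:dual} is at most $1/2$.

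The polyhedron is thus empty, and its constraints have polynomial length. The ellipsoid method with this separation oracle~\cite{GLS} finds polynomially many profiles whose constraints already have no nonnegative solution. By Farkas' lemma, some distribution on these profiles satisfies all the correlated equilibrium inequalities and has cost at most $\rho'Z$. We find it by solving an explicit linear program.
\end{proof}

\begin{remark}
Lemma~\ref{lem:flow} does not use monotonicity of the latencies. In~\eqref{eq:dual}, replace $C(s)-\rho'Z$ by $\Phi(s)-\Phi(s^0)$ for a given profile $s^0$. One call to the lemma, with $y=s^0$ and $\zeta=1/(2+2\gamma)$, then serves as the oracle. So in any explicit congestion game one can compute an exact correlated equilibrium with expected potential at most $\Phi(s^0)$. In a fair cost-sharing game its cost is at most $(1+\frac12+\dots+\frac1N)\,C(s^0)$.
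\end{remark}

\subsection{Hardness Results}\label{sec:hard}

Fix a class $\cL$ that contains a nonconstant function, and an admissible table $\mu$ with $O>0$. Let $\bar n$ be the largest $n$ in its support. Take a Label Cover instance with $N=|U|$, where $h$ is at least every $o$ in the support. We build a base game and a switch game, and then couple copies of them.

In both games the players are the variables. Each player picks a label or the fallback strategy $\bot$. She is \emph{active} if she picks a label, and otherwise her symbol at every constraint is $\bot$. Let $\tau(y)$ be the expected fraction of active players under $y$. We also write $\bot$ for the profile in which nobody is active. In the YES case, $s^*$ denotes a good labeling.

\paragraph{The base game $G$.} For each triple $(\ell,n,o)$ in the support of $\mu$, create a family of resources $(v,f,S)$. Here $v$ is a constraint, $f$ maps $\Sigma'$ to the $o$-element subsets of $\Gamma(v)$, and $S$ is an $n$-element subset of $U\setminus\Gamma(v)$. An inactive player uses the resource if she is in $S$. An active player $u$ uses it if $u\in\Gamma(v)$ and $u\in f(\sigma)$, where $\sigma$ is her symbol at $v$. The latency is $\mu(\ell,n,o)\,\ell$ divided by the size of the family.

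By regularity, each player lies in $S$ for an $n/N$ fraction of the family, and each of her labels uses an $o/N$ fraction.

\begin{lemma}\label{lem:base}
The base game has the following properties.
\begin{enumerate}
\item $\Phi_G(\bot)=V(0)$, and $C_G(s)\ge A(1-\bar n\tau(s))$ for every $s$.
\item In the YES case, $s^*$ is a Nash equilibrium of cost $O$.
\item Let $\xi>0$. Choose $h$ large enough, then $\delta$ small enough and $N$ large enough. In the NO case, $\Phi_G(s)\ge V(0)-\xi$ for every $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At $\bot$ the load is $n$ throughout the family of $(\ell,n,o)$. In general, $S$ contains an active player for at most an $n\tau(s)$ fraction of the family. The other resources have load at least $n$.

(2) At $s^*$ the load is $o$ throughout the family, and each player pays $O/N$. Switching to $\bot$ would cost her $D/N\ge O/N$. Another label would use the same fraction of each family, at loads of at least $o$.

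(3) For an integer $\kappa$, define $\Phi^\kappa_\ell$ and $V^\kappa$ using $\min\{\ell,\kappa\}$ in place of $\ell$. Then $\Phi_\ell^\kappa\le\Phi_\ell$, and $\Phi_\ell^\kappa$ is convex and $\kappa$-Lipschitz. The functions $V^\kappa$ are continuous and increase to $V\ge V(0)$. By compactness, we can fix $\kappa$ so that $V^\kappa>V(0)-\xi/2$ on all of $[0,1]$.

Fix $s$ and let $t=\tau(s)$. Let $a_v$ be the number of active players in $\Gamma(v)$. Its average over $v$ is $ht$. Call $v$ \emph{good} if these players have distinct symbols at $v$. All but a $\delta$ fraction of the constraints are good.

For good $v$ and uniformly random $f$ and $S$, the load is $X+Y$, where $X$ and $Y$ are independent. Here $X$ counts the inactive players in $S$, and $Y\sim\Bin(a_v,o/h)$. We can couple $X$ with $\Bin(n,1-t)$ so that their expected distance is $O_{h,n}(1/N)$. We can couple $Y$ with $\Poi(a_vo/h)$ so that their expected distance is at most $a_v(o/h)^2\le o^2/h$.

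The quantity $\E\,\Phi^\kappa_\ell(\Bin(n,1-t)+\Poi(a_vo/h))$ is at most $\kappa(n+o)$ and is convex in $a_v$. Averaging over $v$ with Jensen's inequality gives
\[
\Phi_G(s)\ge V^\kappa(t)-\kappa\sum\mu(\ell,n,o)\big(o^2/h+\delta(n+o)+O_{h,n}(1/N)\big).
\]
The parameters can be chosen in the stated order to make the error at most $\xi/2$.
\end{proof}

\paragraph{The switch game $G'$.} This game pushes players to $\bot$ in the NO case, while leaving $s^*$ stable in the YES case. Pick $\ell\in\cL$ and an integer $b\ge0$ with $\Delta=\ell(b+2)-\ell(b+1)>0$. Add $b$ dummy players, each with a single strategy. The word ``player'' below excludes the dummies.

Create a family of resources $(v,u,u',f)$, where $u\ne u'$ lie in $\Gamma(v)$ and $f:\Sigma'\cup\{\bot\}\to\{0,1\}$. Player $u$ uses the resource if $f$ maps her symbol at $v$ to $1$. Player $u'$ uses it if $f$ maps her symbol at $v$ to $0$. The dummies always use it. The latency is $2\ell/\Delta$ divided by the size of the family. Each player also has a private resource with latency $\ell/(N\ell(1))$, which she uses when active.

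The social cost of $G'$ is always at most the constant $B'=1+2(b+2)\ell(b+2)/\Delta$.

\begin{lemma}\label{lem:switch}
In the switch game, $\Phi_{G'}(y)\ge\Phi_{G'}(\bot)+\tau(y)$ for every $y$. In the YES case, $s^*$ is a Nash equilibrium. In the NO case, every $y$ satisfies
\[
\langle\nabla\Phi_{G'}(y),\bot-y\rangle\le\delta-\tau(y).
\]
\end{lemma}
\begin{proof}
Pick a uniform constraint $v$ containing $u$ and a uniform $u'\in\Gamma(v)\setminus\{u\}$. Let $d_u(s)$ be the probability that their symbols at $v$ differ. Over a random $f$, each of $u,u'$ uses the resource with probability $1/2$. Both use it with probability $1/4$ if their symbols differ, and never otherwise. Therefore
\begin{align*}
N c_u(s)&=2\ell(b+1)/\Delta+\mathbf 1[u\text{ active}]+d_u(s),\\
\Phi_{G'}(s)&=\Phi_{G'}(\bot)+\tau(s)+\frac1{2N}\sum_ud_u(s).
\end{align*}
The second identity gives the first claim. At $s^*$ we have $d_u=0$, and switching to $\bot$ makes $d_u=1$. So no deviation helps.

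In any profile $s$, an active player gains at least $d_u(s)/N$ by switching to $\bot$. In the NO case, the probability that a random $u$ is active and has the same symbol as $u'$ is at most $\delta$. So these gains sum to at least $\tau(s)-\delta$. Take expectations and apply~\eqref{eq:grad}.
\end{proof}

Fix a small rational $\theta>0$. Let $H$ be the game on the same players that has the resources of both $G$ and $G'$, with the latencies of $G'$ multiplied by $\theta$. Put $F(y)=\Phi_H(y)-\Phi_H(\bot)$. The two lemmas give
\begin{equation}\label{eq:H}
C_H(y)\ge A(1-\bar n\tau(y)),\qquad\text{and in the NO case}\quad F(y)\ge\theta\tau(y)-\xi.
\end{equation}

\begin{observation}\label{obs:smooth}
There is an integer $M$, independent of $N$, $\delta$ and the alphabets, such that for all mixed profiles $y,y'$ of $H$:
\begin{enumerate}
\item $\langle\nabla F(y),\bot-y'\rangle\le M\tau(y')$ and $F(y)\le M\tau(y)$;
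\item if $\|y_u-y'_u\|_1\le2/W$ for all $u$, then $\langle\nabla F(y),y'-y\rangle\le F(y')-F(y)+M/W^2$.
\end{enumerate}
\end{observation}
\begin{proof}
The resources form a constant number of families, counting the private resources as one family. In each family the multipliers of the latencies have bounded sum. Each resource has a bounded number of potential users, and each player is a potential user of an $O(1/N)$ fraction of the family. These bounds depend only on $\mu$, $h$, $\theta$ and the fixed $\ell,b$.

So every player always pays at most $M/N$. With~\eqref{eq:grad}, this gives $|\langle\nabla F(y),\bot-y'\rangle|\le M\tau(y')$. Integrating along the segment from $\bot$ to $y$ completes (1).

The expected potential of one resource is multilinear in the distributions of its boundedly many potential users. Its second derivative along $y'-y$ is therefore $O(1/W^2)$ times its multiplier. Summing over resources and applying Taylor's theorem gives (2).
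\end{proof}

\paragraph{The coupled game $\widehat H$.} Fix integers $1\le W\le L$. There is a player $(u,p)$ for each $u\in U$ and each \emph{position} $p\in\{1,\dots,L+W-1\}$. She too picks a label or $\bot$. For $j=1,\dots,L$, the window $I_j=\{j,\dots,j+W-1\}$ has weight $\omega_j=(L+1-j)/L$. The total weight is $\Omega=(L+1)/2$. There are two kinds of resources.
\begin{itemize}
\item Take a window $I_j$, a resource $e$ of $H$ with set $P$ of potential users, and a map $g:P\to I_j$. Create a copy of $e$ with latency $\omega_jW^{-|P|}\ell_e$. Player $(u,g(u))$ uses the copy under exactly those strategies for which $u$ uses $e$.
\item For each position $p\le W$, create a copy of $G'$ on the players at position $p$, with latencies multiplied by $2M$.
\end{itemize}
One common set of $b$ dummies uses every copy of a resource that the dummies use in $G'$. For constant parameters, $\widehat H$ is an $\cL$-game of polynomial size.

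For a mixed profile $y$ of $\widehat H$, let $y^p$ be its restriction to position $p$, and let $\bar y^j=\frac1W\sum_{p\in I_j}y^p$. For a uniformly random $g$, the players $(u,g(u))$ choose independently according to $\bar y^j$. Hence
\begin{equation}\label{eq:coupled}
\widehat\Phi(y)=\sum_{j=1}^L\omega_j\Phi_H(\bar y^j)+2M\sum_{p=1}^W\Phi_{G'}(y^p),
\end{equation}
and the same identity holds for the social cost $\widehat C$.

\begin{lemma}\label{lem:yes}
In the YES case, $\widehat H$ has a pure Nash equilibrium of cost at most $\Omega(O+\theta B')+2MWB'$.
\end{lemma}
\begin{proof}
Play $s^*$ at every position. Since $s^*$ is an equilibrium of both $G$ and $G'$, each term of~\eqref{eq:coupled} has nonnegative derivative toward any other mixed profile. By~\eqref{eq:grad}, this profile is an equilibrium. The bound on its cost follows from Lemma~\ref{lem:base} and the definition of $B'$.
\end{proof}

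\begin{lemma}\label{lem:no}
In the NO case, every $\eta$-equilibrium $y$ of $\widehat H$ has $\widehat C(y)\ge A\Omega(1-2\bar n\tau^*)$, where
\[
\tau^*=\big(\xi+ML/W^2+2MW\delta+\eta AL\big)/\theta.
\]
\end{lemma}
\begin{proof}
We may assume that $\widehat C(y)\le A\Omega\le AL$. Define a profile $z$ by $z^p=\bot$ for $p\le W$ and $z^p=y^{p-1}$ for $p>W$. Summing the gains of the unilateral deviations to $z$ gives
\begin{equation}\label{eq:dev}
-\eta AL\le\langle\nabla\widehat\Phi(y),z-y\rangle.
\end{equation}
We bound the right side using~\eqref{eq:coupled}. Set $y^0=\bot$ and $\bar y^0=\frac1W\sum_{p=0}^{W-1}y^p$. Write $F_j=F(\bar y^j)$ and $T=\sum_{p=1}^W\tau(y^p)$.

For each window, the average of $z$ is
\[
\bar z^j=\bar y^{j-1}+\frac1W\sum_{p\in I_j,\ p\le W}(\bot-y^{p-1}).
\]
Each player's distributions in $\bar y^{j-1}$ and $\bar y^j$ differ by at most $2/W$ in $\ell_1$ norm. Each position lies in at most $W$ windows, and $\omega_j\le1$. So Observation~\ref{obs:smooth} gives
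\[
\sum_{j=1}^L\omega_j\langle\nabla F(\bar y^j),\bar z^j-\bar y^j\rangle\le\sum_{j=1}^L\omega_j(F_{j-1}-F_j)+\frac{ML}{W^2}+MT.
\]
Summation by parts shows that the sum on the right equals $F_0-\frac1L\sum_{j=1}^LF_j$. Moreover, $F_0\le M\tau(\bar y^0)\le MT$.

By Lemma~\ref{lem:switch}, the copies of $G'$ contribute at most $2M(W\delta-T)$ to the right side of~\eqref{eq:dev}. The terms involving $T$ cancel, and we obtain
\[
\frac1L\sum_{j=1}^LF_j\le\frac{ML}{W^2}+2MW\delta+\eta AL.
\]
By~\eqref{eq:H}, it follows that $\frac1L\sum_j\tau(\bar y^j)\le\tau^*$. Using~\eqref{eq:H} once more,
\[
\widehat C(y)\ge\sum_{j=1}^L\omega_jA\big(1-\bar n\tau(\bar y^j)\big)\ge A(\Omega-\bar nL\tau^*)\ge A\Omega(1-2\bar n\tau^*).\qedhere
\]
\end{proof}

Combining the last two lemmas gives the lower bound.

\begin{theorem}\label{thm:hard}
For every $\cL$ and every constant $r$ with $1\le r<\rho(\cL)$, there is $\eta>0$ for which the following is NP-hard. Given an $\cL$-game and a number $K$, distinguish whether some pure Nash equilibrium costs at most $K$, or every mixed $\eta$-equilibrium costs more than $rK$.
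\end{theorem}
\begin{proof}
Since $\rho(\cL)>1$, the class contains a nonconstant function. Choose an admissible table with $A/O>r$. Then choose the constants in the following order.
\begin{enumerate}
\item Take $\theta$ so that $\theta B'$ is small compared with $O$, and take $\xi$ much smaller than $\theta$.
\item Take $h$ as in Lemma~\ref{lem:base}. This fixes $M$.
\item Take $W=k^2$ and $L=k^3$ for a large integer $k$. Then $ML/W^2=M/k$ and $W/\Omega\le2/k$.
\item Take $\delta$ and $\eta$ small, and $N$ large.
\end{enumerate}
In this way $\tau^*$, $\theta B'$ and $MWB'/\Omega$ can all be made as small as we like. The ratio of the bounds in Lemmas~\ref{lem:no} and~\ref{lem:yes} then approaches $A/O>r$. Let $K$ be the bound in Lemma~\ref{lem:yes} and apply Theorem~\ref{thm:lc}.
\end{proof}

\begin{remark}
Theorems~\ref{thm:value} and~\ref{thm:hard} show that $\rho(\cL)$ is the approximation threshold for the cost of both the best pure and the best mixed Nash equilibrium. If $\rho(\cL)=\infty$, no constant factor is achievable unless $\mathrm{P}=\mathrm{NP}$. Theorem~\ref{thm:hard} also shows that the factor in Theorem~\ref{thm:pure} is optimal, because the cost of the profile returned by a better algorithm would distinguish the two cases.
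\end{remark}

\subsection{The Threshold for Polynomial Latencies}\label{sec:num}

We first give simple bounds for every degree, and then evaluate the quadratic case.

\begin{proposition}
For every $d\ge1$, we have $B_{d+1}\le\rho_d\le(d+1)B_{d+1}$.
\end{proposition}
\begin{proof}
By Observation~\ref{obs:poly}, an admissible table has $A\le(d+1)V(0)\le(d+1)V(1)\le(d+1)B_{d+1}O$.

For the lower bound, put weight $1/n!$ on $(x^d,n,1)$ for $0\le n\le m$, and let $m\to\infty$. If $n\sim\Poi(1)$, then $\Bin(n,1-t)+\Poi(t)\sim\Poi(1)$ for every $t$. So the polynomial $V$ converges coefficientwise to a constant. Also $A/O\to B_{d+1}$ and $D/O\to2^d$. Adding a vanishing multiple of $\mu^\circ$ makes the table admissible.
\end{proof}

Thus $\rho_d=\big((1+o(1))\frac{d}{e\ln d}\big)^{d+1}$, whereas the price of anarchy is $\big((1+o(1))\frac{d}{\ln d}\big)^{d+1}$~\cite{Aland}.

\begin{proposition}
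We have $5.448<\rho_2\le5.45$. In particular, $\rho_2>B_3=5$.
\end{proposition}
\begin{proof}
For the lower bound, put weight $774$ on $(x^2,1,1)$, weight $178$ on $(x^2,2,1)$, and weight $25/o^3$ on $(x^2,5o,o)$. As $o\to\infty$, the polynomial $V(t)$ converges coefficientwise to
\begin{align*}
&774\big(1+3t-\tfrac12t^2-\tfrac23t^3\big)+178\big(5+t-\tfrac72t^2+\tfrac13t^3\big)+\tfrac{25}3(5-4t)^3\\
&\qquad=\text{const}+990\,t^2(1-t).
\end{align*}
Also $A\to5323$, $O\to977$ and $D\to4645$. Adding a vanishing multiple of $\mu^\circ$ makes the table admissible. Hence $\rho_2\ge5323/977>5.448$.

For the upper bound, an admissible table has $V(1)-V(0)\ge0$ and $V'(0)\ge0$. A triple $(x^k,n,o)$ contributes $o(n+1)^k-n^{k+1}$ to $V'(0)$, per unit of weight. So it suffices to show that
\[
5.45\,o^{k+1}-n^{k+1}-1.452\big(\E\,\Phi_{x^k}(\Poi(o))-\Phi_{x^k}(n)\big)-0.596\big(o(n+1)^k-n^{k+1}\big)\ge0
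\]
for $k\in\{0,1,2\}$ and all integers $n,o\ge0$.

For $k=0$ the left side is $3.402o+1.048n$. For $k=1$ it is
\[
0.322n^2-0.596on+4.724o^2+0.726n-2.048o,
\]
which is nonnegative because $0.322n^2-0.596on\ge-0.276o^2$ and $o\le o^2$.

For $k=2$ the case $o=0$ is immediate. Let $o\ge1$ and $r=n/o$. The left side is
\[
o^3P(r)+o^2(0.726r^2-1.192r-2.178)+o(0.242r-2.048),
\]
where $P(r)=0.08r^3-0.596r^2+4.966$. On $r\ge0$, the minimum of $P$ is at $r=149/30$ and exceeds $0.06$. If $r>8$, the last two terms have a positive sum. If $r\le8$, the last term is negative, so replacing its factor $o$ by $o^2$ gives the lower bound
\[
o^2\big((o-1)P(r)+0.08(r-1)(r-2)(r+4.625)\big).
\]
This is nonnegative unless $1<r<2$. In that range integrality forces $o\ge2$. There $P(r)>3$, while the second summand exceeds $-0.14$.
\end{proof}

\end{document}
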